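\documentclass[11pt,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\uu}{\mathbf u}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Dimension and absolute continuity for AM-systems]{Dimension and absolute continuity of stationary measures for random piecewise affine interval homeomorphisms}
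\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the stationary measure of every Alsed\`a--Misiurewicz system with positive endpoint Lyapunov exponents has dimension $\min\{1,h/|\chi|\}$, where $h$ is the entropy of the random walk along orbits and $\chi$ is the Lyapunov exponent. For Lebesgue almost all parameters the measure is absolutely continuous if and only if $h>|\chi|$, and this inequality holds almost everywhere in an explicit open region. This disproves the conjecture of Alsed\`a and Misiurewicz that the measure is typically singular.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finite family of maps $f_1,\ldots,f_m$ of an interval or a circle, applied independently with probabilities $p_1,\ldots,p_m$, defines a Markov chain. Its long-term behaviour is described by the \emph{stationary measures}, that is, the probability measures satisfying $\mu=\sum_i p_i\,(f_i)_*\mu$. Two basic problems are to find the dimension of such a measure and to decide whether it is singular or absolutely continuous.

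Most is known for finite systems of contracting similarities of the line. Hochman \cite{Ho} computed the dimension under an exponential separation condition. Recently OpenAI \cite{OA} and, independently, Kittle and Kogler \cite{KK} proved that the dimension is always the smaller of $1$ and the ratio of the random walk entropy to the absolute value of the Lyapunov exponent. When this ratio exceeds $1$, absolute continuity for typical parameters was proved by Shmerkin \cite{Sh} in the homogeneous case and by Saglietti, Shmerkin and Solomyak \cite{SSS} in the non-homogeneous one. For related dimension results see \cite{HJX} on circle diffeomorphisms and \cite{PS} on piecewise linear contractions.

This paper concerns the \emph{Alsed\`a--Misiurewicz systems} (\emph{AM-systems}) introduced in \cite{AM}. Such a system consists of two increasing homeomorphisms $f_-,f_+$ of $[0,1]$, each made of two affine pieces, with $f_-(x)<x<f_+(x)$ in $(0,1)$. If both endpoints repel on average, there is a unique stationary measure $\mu$ on $(0,1)$. The theorems on similarities do not apply to it. The maps have expanding pieces, and the piece that is used depends on the current position, so the affine maps met along a trajectory are not independent.

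Alsed\`a and Misiurewicz found a one-parameter family for which $\mu$ is the Lebesgue measure, and conjectured that $\mu$ is singular for typical parameters. Bara\'nski and \'Spiewak \cite{BS1} proved singularity for a class of symmetric systems with resonant slopes, in which $\mu$ is carried by Cantor sets. They computed the dimension of the support and, for resonances of type $(k:1)$, the dimension of $\mu$. In \cite{BS2} they proved $\dim_H\mu<1$ for an open set of symmetric systems. Singularity is also known to be Baire generic in infinite-dimensional spaces of random interval homeomorphisms \cite{CS,BR}.

We determine the dimension of $\mu$ for all AM-systems with positive endpoint exponents, with no assumption of symmetry, resonance or separation (Theorem~\ref{thm:dim}). We prove that $\mu$ is absolutely continuous whenever the entropy exceeds the absolute value of the Lyapunov exponent, outside a small set of slopes (Theorem~\ref{thm:ac}). For generic slopes we prove the converse and give an explicit sufficient condition (Theorem~\ref{thm:generic}). It follows that the conjecture, with ``typical'' understood in the sense of Lebesgue measure, is false (Corollary~\ref{cor:main}).

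The starting point is that $\mu$ is always a countable sum of affine copies of a self-similar measure of a countable system (Theorem~\ref{thm:structure}). The proof combines the transience of the orbits of break points, used by Kaimanovich \cite{Ka} for Thompson's group, with regeneration times in the spirit of \cite{SZ}. We then need the lower bound of \cite{OA,KK} for countable systems, and for the conditional measures of the disintegration introduced in \cite{GSSY,SSS}. We prove it in Proposition~\ref{prop:lower}. Its main input is the entropy inequality of \cite{OA}, which we quote, and the final summation over scales of that paper is replaced by a renewal inequality. Absolute continuity is obtained by the convolution method of \cite{Sh,SSS}.

The paper is organized as follows. The results are stated in Section~\ref{sec:main}, and the tools quoted from other works are collected in Section~\ref{sec:prelim}. Section~\ref{sec:structure} contains the proof of Theorem~\ref{thm:structure}. Theorems~\ref{thm:dim} and~\ref{thm:ac} are proved in Sections~\ref{sec:dim} and~\ref{sec:ac}, and Theorem~\ref{thm:generic} and Corollary~\ref{cor:main} in Section~\ref{sec:generic}.

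\section{Main results}\label{sec:main}

All logarithms are to base $2$.

\begin{defn}
The \emph{AM-system} with slopes $0<a_\pm<1<b_\pm$ is the pair of maps
\[
f_-(x)=\begin{cases}a_-x&\text{for }x\in[0,x_-]\\ 1-b_-(1-x)&\text{for }x\in(x_-,1]\end{cases},\qquad
f_+(x)=\begin{cases}b_+x&\text{for }x\in[0,x_+]\\ 1-a_+(1-x)&\text{for }x\in(x_+,1]\end{cases},
\]
with the \emph{break points} $x_-=\frac{b_--1}{b_--a_-}$ and $x_+=\frac{1-a_+}{b_+-a_+}$. The four affine maps in these formulas are its \emph{branches}. The system is \emph{symmetric} if $a_-=a_+=a$ and $b_-=b_+=b$.
\end{defn}

The maps are applied with probabilities $p_-,p_+>0$, where $p_-+p_+=1$. We always assume that the \emph{endpoint Lyapunov exponents} are positive:
\begin{equation}\label{eq:positive}
\Lambda(0)=p_-\log a_-+p_+\log b_+>0,\qquad \Lambda(1)=p_-\log b_-+p_+\log a_+>0.
\end{equation}
Then there is a unique stationary measure $\mu$ with $\mu(\{0,1\})=0$. It is non-atomic, and it is either singular or absolutely continuous (see \cite{GH} and \cite[Section~3]{BS1}).

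For a word $w=i_1\ldots i_n$ over $\{-,+\}$ we write $|w|=n$, $w|j=i_1\ldots i_j$, $p_w=p_{i_1}\cdots p_{i_n}$ and $f_w=f_{i_n}\circ\cdots\circ f_{i_1}$. The letter $H$ denotes Shannon entropy, and $H(p)=-p_-\log p_--p_+\log p_+$.

\begin{defn}\label{defn:h}
The \emph{Lyapunov exponent} and the \emph{entropy} of the system are
\[
\chi=\sum_{i\in\{-,+\}}p_i\int\log f_i'\,d\mu,\qquad
h=\lim_{n\to\infty}\frac1n\int H\Big(\sum_{|w|=n}p_w\delta_{f_w(x)}\Big)\,d\mu(x).
\]
\end{defn}

The limit exists by subadditivity (see Section~\ref{sec:structure}). Since $h$ counts points of an orbit rather than words, it takes into account that branches with a common fixed point commute.

\begin{thm}\label{thm:dim}
For every AM-system satisfying \eqref{eq:positive} we have $\chi<0$, the measure $\mu$ is exact dimensional, and
\[
\dim_H\mu=\min\Big\{1,\frac h{|\chi|}\Big\}.
\]
In particular, $\mu$ is singular if $h<|\chi|$.
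\end{thm}

By a \emph{ray} we mean a family of slope vectors $\{(a_-^s,a_+^s,b_-^s,b_+^s):s>0\}$. Condition \eqref{eq:positive}, symmetry and the ratios of the logarithms of the slopes are constant along a ray. So the next theorem applies also within each resonant family of \cite{BS1}.

\begin{thm}\label{thm:ac}
There is a Borel set $E$ of slope vectors, which meets every ray in a set of Hausdorff dimension zero, with the following property. If $(a_-,a_+,b_-,b_+)\notin E$, then $\mu$ is absolutely continuous for all probabilities $p_-,p_+$ such that \eqref{eq:positive} holds and $h>|\chi|$.
\end{thm}

\begin{defn}
An AM-system is \emph{generic} if the distinct numbers among $a_-,a_+,b_-,b_+$ are algebraically independent over $\Q$.
\end{defn}

Thus a symmetric system is generic if $a$ and $b$ are algebraically independent.

\begin{thm}\label{thm:generic}
For a generic AM-system satisfying \eqref{eq:positive} the following statements hold.
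\begin{enumerate}[\rm (a)]
\item If $h\le|\chi|$, then $\mu$ is singular.
\item We have
\[
\frac h{|\chi|}>\frac{H(p)}{-p_-\log a_--p_+\log a_+}.
\]
In particular, $h>|\chi|$ and $\dim_H\mu=1$ provided
\begin{equation}\label{eq:region}
a_-^{p_-}a_+^{p_+}\ge p_-^{p_-}p_+^{p_+}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
\begin{enumerate}[\rm (a)]
\item Fix $p_-,p_+$. For Lebesgue almost all slopes satisfying \eqref{eq:positive}, both in the four-parameter family and in the symmetric family, $\mu$ is absolutely continuous if $h>|\chi|$ and singular otherwise. In both families it is absolutely continuous for almost all slopes satisfying \eqref{eq:positive} and \eqref{eq:region}, and these conditions define a set with non-empty interior.
\item Let $p_-=p_+=1/2$ and let $\gamma>1$ be irrational. For the symmetric systems with $b=a^{-\gamma}$, the measure $\mu$ is absolutely continuous for all $a\in[1/2,1)$ outside a set of Hausdorff dimension zero.
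\end{enumerate}
\end{cor}

\begin{rem}
Condition \eqref{eq:region} does not involve $b_\pm$. It covers an open set of systems of disjoint type in the sense of \cite{BS1}, which in the symmetric case means $1/a+1/b>2$. It also covers some of the $(k:1)$-resonant systems with $\dim_H\mu<1$ found there, so genericity cannot be dropped from Theorem~\ref{thm:generic}(b). By \cite{BS2}, the opposite inequality $h<|\chi|$ also holds on an open set of symmetric systems.
\end{rem}

\begin{rem}
The set $E$ is not explicit, so Theorem~\ref{thm:ac} does not decide absolute continuity for a given system with $h>|\chi|$. We also do not describe the set $\{h=|\chi|\}$ in closed form.
\end{rem}

All the proofs rest on the following result. Descriptions of $\mu$ of this kind were given in \cite{BS1} for some resonant systems.

\begin{thm}\label{thm:structure}
For every AM-system satisfying \eqref{eq:positive} there are a closed interval $J\subset(0,1)$ and a countable set $W$ of words such that the following statements hold.
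\begin{enumerate}[\rm (a)]
\item $\sum_{w\in W}p_w=1$ and $L=\sum_{w\in W}p_w|w|<\infty$.
\item If $w\in W$ and $j<|w|$, then $f_{w|j}(J)$ contains no break point. The map $f_w$ agrees on $J$ with an affine map $\phi_w$ of slope $r_w\in(0,1/2]$, and $\phi_w(J)\subset J$.
\item If $\nu=\sum_{w\in W}p_w(\phi_w)_*\nu$ is the corresponding self-similar measure on $J$, then
\[
\mu=\frac1L\sum_{w\in W}p_w\sum_{j=0}^{|w|-1}(f_{w|j})_*\nu.
\]
\item If $w_1,w_2,\ldots$ are independent with law $(p_w)_{w\in W}$, then
\[
\kappa_W:=-\EE\log r_{w_1}=-L\chi,\qquad h_W:=\lim_{N\to\infty}\frac1NH(\phi_{w_1}\circ\cdots\circ\phi_{w_N})=Lh.
\]
\end{enumerate}
\end{thm}

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
We write $B(x,\rho)=[x-\rho,x+\rho]$, and $\|y\|$ for the distance from $y$ to $\Z$. The image of a measure $\theta$ under $x\mapsto rx$ is $r\theta$. A measure $\theta$ is \emph{exact dimensional} of dimension $\alpha$ if $\log\theta(B(x,\rho))/\log\rho\to\alpha$ as $\rho\to0$ for $\theta$-almost every $x$. The symbol $H(\xi\mid\zeta)$ is the mean entropy of the conditional law of $\xi$ given $\zeta$, which will always be discrete. For $e\in\N_0^4$, the sum of its coordinates is $|e|$. At most $(1+k)^3$ vectors have $|e|=k$, so
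\begin{equation}\label{eq:count}
\sum_{e\in\N_0^4\setminus\{0\}}(1+|e|)^{-5}\le1.
\end{equation}
\end{notation}

Let $X$ be a bounded random variable with law $\theta$. For $u,u'\in\R$ put
\[
H(\theta;u)=\int_0^1H(\lfloor2^uX+y\rfloor)\,dy,\qquad H(\theta;u\mid u')=H(\theta;u)-H(\theta;u'),
\]
and $\Delta(\theta;u)=1-H(\theta;u\mid u-1)$. A \emph{fair pair} of length $|x-y|$ is a measure $\frac12(\delta_x+\delta_y)$ with $x\ne y$.

\begin{lem}[{\cite[Lemmas 2.1 and 2.4]{OA}, after \cite{Va}}]\label{lem:calculus}
The following statements hold.
\begin{enumerate}[\rm (a)]
\item $H(\theta;u)-u$ is the differential entropy of the convolution of $\theta$ with the uniform law on $[0,2^{-u}]$. Hence $H(\theta;u)$ is translation invariant and does not decrease under convolution, and $H(r\theta;u)=H(\theta;u+\log r)$ for $r>0$.
\item $|H(\theta;u)-H(\lfloor2^uX\rfloor)|\le1$, and $-1\le H(\theta;u\mid u')\le u-u'+2$ for $u\ge u'$.
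\item If $u-u'$ is a positive integer, then $H(\theta;u\mid u')$ is concave in $\theta$ and lies in $[0,u-u']$.
\item If $\beta$ is a fair pair of length $2^{-v}$ and $u'<v<u$, then
\[
H(\theta*\beta;u\mid u')\ge H(\theta;u\mid u')+\Delta(\theta;v)-2^{v-u}-2^{u'-v}.
\]
\end{enumerate}
\end{lem}

The next estimate is a variant of a step in the proof of \cite[Lemma 2.3]{OA}.

\begin{lem}\label{lem:deficit}
For $k\in\N$ we have $H(\theta;u\mid u-k)\ge k-2^{k+1}\sqrt{\Delta(\theta;u)}$.
\end{lem}

\begin{proof}
Let $\lambda_j$ be the convolution of $\theta$ with the uniform law on $[0,2^{j-u}]$, and let $\lambda_j'$ be its translate by $2^{j-u}$. Then $\lambda_{j+1}=\frac12(\lambda_j+\lambda_j')$. By Lemma~\ref{lem:calculus}(a), $\Delta(\theta;u-j)$ is the Jensen--Shannon divergence of $\lambda_j$ and $\lambda'_j$. It therefore lies between $d_j^2/2$ and $d_j$, where $d_j=\sup_B|\lambda_j(B)-\lambda_j'(B)|$. As $\lambda_j$ is an average of translates of $\lambda_0$, the triangle inequality gives $d_j\le2^jd_0$. Hence
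\[
k-H(\theta;u\mid u-k)=\sum_{j=0}^{k-1}\Delta(\theta;u-j)\le2^kd_0\le2^{k+1}\sqrt{\Delta(\theta;u)}.\qedhere
\]
\end{proof}

For a finitely supported $\theta$ and $j\in\Z$, let $c_j(\theta)$ be the largest value of $\sum_iq_i$ over all finite sums $\sum_iq_i\beta_i\le\theta$, where $q_i\ge0$ and the $\beta_i$ are fair pairs of length in $[2^{-j},2^{1-j})$. For a finite set $S\subset\R$ let $S^{+k}=\{s_1+\cdots+s_k:s_i\in S\}$. The following inequality is the key step of \cite{OA}. A stronger one is proved in \cite[Theorem 1.3]{KK}.

\begin{thm}[{\cite[Lemma 3.2]{OA}}]\label{thm:pairs}
For every $k\in\N$ there is $C_k<\infty$ such that for every random variable $X$ with a finitely supported law $\theta$ and every $A\in\Z$,
\[
k\big(H(X)-H(\lfloor2^{A+1}X\rfloor)\big)\le\log\#(\supp\theta)^{+k}+C_k\sum_{j\ge A}c_j(\theta).
\]
\end{thm}

We write $\hat\theta(\xi)=\int e^{2\pi i\xi x}\,d\theta(x)$.

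\begin{lem}[{\cite[Lemma 2.1]{Sh}}]\label{lem:convolution}
Let $\theta',\theta''$ be compactly supported probability measures on $\R$. If $|\hat\theta'(\xi)|=O(|\xi|^{-c})$ for some $c>0$ and $\theta''$ is exact dimensional of dimension $1$, then $\theta'*\theta''$ is absolutely continuous.
\end{lem}

\section{Preliminary results and proof of Theorem~\ref{thm:structure}}\label{sec:structure}

Let $\Omega=\{-,+\}^\Z$, with the Bernoulli measure $\PP$ given by $(p_-,p_+)$ and the left shift $\sigma$. For $\omega\in\Omega$ and $k\le n$ write $f_{k,n}=f_{\omega_{k+1}\ldots\omega_n}$.

\subsection*{The inverse chain}
For $y\in(0,1)$, the sequence $Y_n^y=f_{-n,0}^{-1}(y)$, $n\ge0$, is the Markov chain generated by $f_-^{-1}$ and $f_+^{-1}$.

\begin{lem}\label{lem:transient}
For every $y\in(0,1)$ and every compact $K\subset(0,1)$ we have $\sum_n\PP(Y_n^y\in K)<\infty$. Almost surely $Y_n^y$ tends to $0$ or to $1$. Moreover, $\PP(Y^y_n\to0)\to1$ as $y\to0$, and $\PP(Y^y_n\to1)\to1$ as $y\to1$.
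\end{lem}

\begin{proof}
While $Y_n^y$ is close to $0$, its logarithm is a random walk with drift $-\Lambda(0)<0$. Such a walk tends to $-\infty$ almost surely, and so has a finite supremum. Thus, for every $\delta>0$, the probability that $Y_n^y$ stays below $\delta$ and tends to $0$ converges to $1$ as $y\to0$. The same argument applies at $1$.

The maps $f_+^{-N}$ tend to $0$ uniformly on $K$. So there is $N$ such that the chain started at any point of $K$ avoids $K$ at all times $n\ge N$ with probability at least $p_+^N/2$. By the strong Markov property, the number of visits to $K$ has finite mean. Hence the chain eventually leaves every compact subset of $(0,1)$. It cannot pass in one step from a small neighbourhood of one endpoint to a small neighbourhood of the other, so it converges.
\end{proof}

The next fact is well known (compare \cite{AM,GH}).

\begin{lem}\label{lem:pullback}
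Almost surely there is $X_0\in(0,1)$ such that $f_{-n,0}(x)\to X_0$ for all $x\in(0,1)$. The law of $X_0$ is $\mu$.
\end{lem}

\begin{proof}
Let $X_0=\sup\{y\in\Q\cap(0,1):Y_n^y\to0\}$. By Lemma~\ref{lem:transient}, $X_0\in(0,1)$ almost surely. If $y<X_0<y'$ are rational and $x\in(0,1)$, then $Y_n^y<x<Y_n^{y'}$ for large $n$, that is, $y<f_{-n,0}(x)<y'$. This proves convergence. The law of $X_0$ is stationary and has no atoms at $0,1$, so it equals $\mu$.
\end{proof}

Put $X_n=X_0\circ\sigma^n$. Then $X_n=f_{\omega_n}(X_{n-1})$, and $X_n$ depends only on $(\omega_j)_{j\le n}$. The integral in the definition of $h$ equals $H(X_n\mid X_0)$. This sequence is subadditive, because $H(X_{n+k}\mid X_0)\le H(X_n\mid X_0)+H(X_{n+k}\mid X_n)$.

Since $\mu$ is non-atomic, almost surely no $X_j$ is a break point. So $f_{k,n}$ agrees near $X_k$ with an affine map $\Gamma_{k,n}$, which is a composition of $n-k$ branches. There are finitely many such compositions, and two distinct affine maps agree at one point at most. Hence $\Gamma_{k,n}$ is almost surely determined by $(X_k,X_n)$, and
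\begin{equation}\label{eq:germ}
H(X_n\mid X_0)=H(\Gamma_{0,n}\mid X_0),\qquad H(X_0\mid X_n)=H(\Gamma_{0,n}\mid X_n).
\end{equation}

\subsection*{Construction of the set $W$}
Consider the measure
\[
\mathcal G(\cdot)=\sum_{n\ge0}\big(\PP(Y_n^{x_-}\in\cdot)+\PP(Y_n^{x_+}\in\cdot)\big).
\]
It is locally finite in $(0,1)$ by Lemma~\ref{lem:transient}, and it has countably many atoms. As $\supp\mu$ is uncountable, there is a closed interval $J\subset(0,1)$, centred at a point of $\supp\mu$, with $\mathcal G(J)<1$. Let $J'$ be the concentric interval of half the length.

Call a word $w$ \emph{clean} if $f_{w|j}(J)$ contains no break point for $0\le j<|w|$. The maps $f_{0,n}$ and $f_{-n,0}$ have the same law, so $\PP(x_\pm\in f_{0,n}(J))=\PP(Y_n^{x_\pm}\in J)$. Therefore the event
\[
A^+=\{\omega_1\ldots\omega_n\text{ is clean for all }n\}
\]
has probability at least $1-\mathcal G(J)>0$. The interior of $J'$ has positive measure $\mu$. So, by Lemma~\ref{lem:pullback}, we can fix $m\in\N$ such that
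\[
A^-=\{f_{-km,0}(J)\subset J'\text{ for all }k\ge1\}
\]
has positive probability. These two events are independent, so $A=A^-\cap A^+$ has positive probability. Note that $X_0\in J'$ on $A^-$.

In the rest of this subsection, all times and lengths of words are multiples of $m$. Call a non-empty word \emph{absorbing} if $f_v(J)\subset J'$ for each of its non-empty suffixes $v$, including the word itself. Let $W$ be the set of clean absorbing words that cannot be written as $uv$ with $u$ absorbing and $v$ clean and non-empty. Then statement (b) of Theorem~\ref{thm:structure} holds.

For $n>0$ and $w=\omega_1\ldots\omega_n$, the definitions give two facts.
\begin{enumerate}[\rm (i)]
\item If $\omega\in A^-$, then $\sigma^n\omega\in A^-$ if and only if $w$ is absorbing.
\item If $\sigma^n\omega\in A$, then $\omega\in A^+$ if and only if $w$ is clean.
\end{enumerate}
In (i) we use $f_{-km,n}(J)\subset f_w(J)$, and in (ii) we use $f_w(J)\subset J$.

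Suppose that $\omega\in A^-$ and $\sigma^n\omega\in A$, and write $w=uv$ with $0<|u|<n$. By (i) and (ii), $\sigma^{|u|}\omega\in A$ if and only if $u$ is absorbing and $v$ is clean. It follows that the word read by $\omega\in A$ until its first return to $A$ under $\sigma^m$ belongs to $W$. It also follows that, for $w\in W$, the set of $\omega\in A$ with this return word is $A^-\cap[w]\cap\sigma^{-|w|}A^+$, where $[w]=\{\omega_1\ldots\omega_{|w|}=w\}$. By induction, the set of $\omega\in A$ with first $N$ return words $w_1,\ldots,w_N\in W$ is
\begin{equation}\label{eq:returns}
A^-\cap[w_1\ldots w_N]\cap\sigma^{-|w_1\ldots w_N|}A^+.
\end{equation}
The three events in \eqref{eq:returns} depend on disjoint sets of coordinates. Hence, under $\PP_A=\PP(\cdot\mid A)$, the successive return words are independent, have law $(p_w)_{w\in W}$, and are independent of $(\omega_j)_{j\le0}$. In particular $\sum_{w\in W}p_w=1$.

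\subsection*{Structure of $\mu$}
Let $0<T_1<T_2<\cdots$ be the positive multiples $n$ of $m$ with $\sigma^n\omega\in A$. Kac's formula for the ergodic map $\sigma^m$ gives $L=m/\PP(A)<\infty$ and
\begin{equation}\label{eq:kac}
\int\psi\,d\PP=\frac1L\int\sum_{j=0}^{T_1-1}\psi\circ\sigma^j\,d\PP_A
\end{equation}
for bounded measurable $\psi$. This proves (a).

The first return map preserves $\PP_A$. So the return words preceding time $0$ are also independent with law $(p_w)$, and by Lemma~\ref{lem:pullback} the law of $X_0$ under $\PP_A$ is $\nu$. Applying \eqref{eq:kac} to functions of $X_0$, we get (c). Applying it to $\psi=\log f'_{\omega_1}(X_0)$, we get $\kappa_W=-L\chi$. In particular $\chi<0$.

\subsection*{Entropy}
It remains to prove $h_W=Lh$. We work under $\PP$. By (ii), the event $\{T_1=n\}$ is the intersection of $\sigma^{-n}A^+$ with a subset of $\sigma^{-n}A^-$ that depends only on $(\omega_j)_{j\le n}$. So, by \eqref{eq:returns}, the words read between consecutive times $T_j$ are independent, have law $(p_w)$, and are independent of $(X_0,T_1)$.

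Let $N=\lfloor n/L\rfloor$ and $\Phi=\Gamma_{T_1,T_{N+1}}$. Then $\Phi$ is independent of $X_0$ and $H(\Phi)=Nh_W+o(n)$. Define a random variable $\zeta$ as follows.
\begin{itemize}
\item If $T_1\le n$, it records the word $\omega_1\ldots\omega_{T_1}$, the word read between the times $n$ and $T_{N+1}$, and the order of these two times.
\item If $T_1>n$, it records this fact and the words $\omega_1\ldots\omega_n$ and $\omega_{T_1+1}\ldots\omega_{T_{N+1}}$.
\end{itemize}
The maps $f_\pm$ are invertible. So, given $X_0$ and $\zeta$, each of $\Gamma_{0,n}$ and $\Phi$ determines the other. Hence $|H(\Gamma_{0,n}\mid X_0)-H(\Phi)|\le H(\zeta)$.

The expected total length of the two recorded words is at most
\[
2\,\EE\min\{T_1,n\}+\EE|T_{N+1}-T_1-n|+\PP(T_1>n)\,NL.
\]
This is $o(n)$, by the almost sure finiteness of $T_1$ and the law of large numbers in $L^1$. A random word over two letters with expected length $\lambda$ has entropy at most $2\lambda+1$. Thus $H(\zeta)=o(n)$, and \eqref{eq:germ} gives $h=h_W/L$. This completes the proof of Theorem~\ref{thm:structure}.

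\section{Proof of Theorem~\ref{thm:dim}}\label{sec:dim}

\subsection*{Random self-similar measures}
A \emph{model} is a sequence of independent identically distributed pairs $(t_n,\psi_n)$, $n\ge1$, with countably many values and finite entropy. Here $t_n$ is a label, called the \emph{type}, and $\psi_n(x)=r_nx+s_n$ maps $J$ into $J$. We require $0<r_n\le1/2$ and $\kappa=-\EE\log r_1<\infty$. Write $t=(t_n)_{n\ge1}$, $R_n=r_1\cdots r_n$ and
\[
Z_n=\psi_1\circ\cdots\circ\psi_n(0)=\sum_{j=1}^nR_{j-1}s_j,\qquad Z=\lim_{n\to\infty}Z_n\in J.
\]
Let $\eta_t$ be the conditional law of $Z$ given $t$. In this subsection $\sigma$ denotes the shift of the sequence of pairs.

The first lemma is proved by the method of Feng and Hu \cite{FH}. For finite models with homogeneous types it is \cite[Theorem 1.2]{SSS}.

\begin{lem}\label{lem:exact}
For almost every $t$, the measure $\eta_t$ is exact dimensional of dimension
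\[
\alpha=\frac{H(\psi_1\mid t_1)-H(\psi_1\mid Z,t)}{\kappa}.
\]
\end{lem}

\begin{proof}
Let $q_\psi=\PP(\psi_1=\psi\mid t_1)$ and $\eta_t^\psi=q_\psi\,\psi_*\eta_{\sigma t}$, so that $\eta_t=\sum_\psi\eta_t^\psi$. For $\rho>0$ put
\[
g_\rho=-\log\frac{\eta_t^{\psi_1}(B(Z,\rho))}{\eta_t(B(Z,\rho))}\ge0.
\]
By the differentiation theorem for measures, $g_\rho$ converges almost surely as $\rho\to0$, and the limit has mean $H(\psi_1\mid Z,t)$. Every finite family of intervals has a subfamily with the same union and multiplicity at most $2$. Hence
\[
\eta_t^\psi\Big\{x:\inf_{\rho>0}\frac{\eta_t^\psi(B(x,\rho))}{\eta_t(B(x,\rho))}<2^{-y}\Big\}\le\min\{q_\psi,2^{1-y}\}.
\]
Integrating over $y>0$ and summing over $\psi$ gives $\EE\sup_\rho g_\rho\le H(\psi_1\mid t_1)+3$.

Let $\rho_n=|J|R_n$ and $G_n=g_{\rho_n}$. We have $\eta_t^{\psi_1}(B(Z,\rho_n))=q_{\psi_1}\eta_{\sigma t}(B(Z\circ\sigma,\rho_{n-1}\circ\sigma))$ and $\eta_t(B(Z,\rho_0))=1$. By induction,
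\[
-\log\eta_t(B(Z,\rho_n))=\sum_{k=0}^{n-1}(-\log q_{\psi_1}-G_{n-k})\circ\sigma^k.
\]
Maker's theorem \cite{Ma} states that if $G_n\to G_\infty$ almost surely and $\sup_n|G_n|$ is integrable, then $\frac1n\sum_{k<n}G_{n-k}\circ\sigma^k\to\EE G_\infty$ almost surely, for ergodic $\sigma$. So the last sum is $\alpha\kappa n+o(n)$. As $\log\rho_n=-\kappa n+o(n)$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:lower}
Suppose that $r_1$ is a function of $t_1$. Suppose also that the set $S(t_1)$ of possible values of $s_1$ given $t_1$ is finite, with $\EE\log\#S(t_1)<\infty$. Then
\[
\alpha\ge\min\{1,h'/\kappa\},\qquad\text{where}\quad h'=\liminf_{n\to\infty}\frac1nH(Z_n\mid t).
\]
\end{prop}

\begin{proof}
We assume $\alpha<1$ and prove $h'\le\alpha\kappa$. Let $V_n=-\log R_n$, and let $\theta_n$ be the conditional law of $Z_n$ given $t$. Both depend only on $t_1,\ldots,t_n$, and
\begin{equation}\label{eq:conv}
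\eta_t=\theta_n*(R_n\eta_{\sigma^nt}).
\end{equation}
Put $F(u)=\EE H(\eta_t;u)$. For an exact dimensional measure of compact support, the entropy dimension exists and equals the dimension \cite{Yo}. So, by Lemma~\ref{lem:exact} and dominated convergence,
\begin{equation}\label{eq:F}
F(u)=\alpha u+o(u)\qquad\text{as }u\to\infty.
\end{equation}

\emph{Step 1. We have $\delta:=\inf_{u\in\R}\EE\Delta(\eta_t;u)>0$.} This is an averaged form of \cite[Lemma 2.3]{OA}. Suppose $\delta=0$ and fix $k\in\N$. By Lemma~\ref{lem:deficit} and Jensen's inequality, there is $u$ with $F(u)-F(u-k)\ge k-1$.

For $y>0$, let $\tau$ be the first $n$ with $V_n\ge y$, and let $O_y=V_\tau-y$. The sequence $\sigma^\tau t$ has the law of $t$ and is independent of $t_1,\ldots,t_\tau$. By \eqref{eq:conv} and Lemma~\ref{lem:calculus}(a)--(c),
\[
F(u+y)-F(u+y-k)\ge\EE\big[F(u-O_y)-F(u-O_y-k)\big]\ge k-4-\EE\min\{O_y,k\}.
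\]
The increments of $V_n$ are at least $1$, so each interval $[y-i-1,y-i)$ contains at most one $V_n$. Hence $\PP(O_y>z)\le\sum_{i\ge0}\PP(V_1>z+i)$. Since $\EE V_1<\infty$, this tends to $0$ as $z\to\infty$, uniformly in $y$. Thus $\eps_k:=\frac1k\big(4+\sup_y\EE\min\{O_y,k\}\big)$ tends to $0$ as $k\to\infty$. Summing the displayed inequality over $y=k,2k,3k,\ldots$ and using \eqref{eq:F}, we get $\alpha\ge1-\eps_k$. For large $k$ this contradicts $\alpha<1$.

\emph{Step 2. A renewal inequality.} Fix an integer $N\ge2$ with $2^{2-N}\le\delta/2$, and let
\[
g(u)=F(u+N)-F(u-N)\in[0,2N].
\]
We claim that for all $n\in\N$, $j\in\Z$ and $u\in[j-1,j]$,
\begin{equation}\label{eq:renewal}
g(u)-\EE g(u-V_n)\ge\frac\delta2\,\EE c_j(\theta_n).
\end{equation}
Fix $t_1,\ldots,t_n$. Write $\theta_n$ as the sum of a positive measure and of $\sum_iq_i\beta_i$, where $\sum_iq_i=c_j(\theta_n)$ and the $\beta_i$ are fair pairs of length $2^{-v_i}$ with $v_i\in(j-1,j]$. Put $\lambda=R_n\eta_{\sigma^nt}$. By \eqref{eq:conv} and Lemma~\ref{lem:calculus}(c),(d),
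\[
H(\eta_t;u+N\mid u-N)\ge H(\lambda;u+N\mid u-N)+\sum_iq_i\big(\Delta(\lambda;v_i)-2^{2-N}\big).
\]
Now average over $\sigma^nt$, which is independent of $t_1,\ldots,t_n$. The first term on the right becomes $g(u-V_n)$. By Step 1, the mean of each $\Delta(\lambda;v_i)=\Delta(\eta_{\sigma^nt};v_i-V_n)$ is at least $\delta$. Averaging over $t_1,\ldots,t_n$ gives \eqref{eq:renewal}.

\emph{Step 3. For $A_n=\lfloor\kappa n\rfloor$ we have $\sum_{j\ge A_n}\EE c_j(\theta_n)=o(n)$.} Let
\[
G(x)=\int_0^xg(u)\,du,\qquad U_n(x)=G(x)-\EE G(x-V_n).
\]
The function $G$ is $2N$-Lipschitz, and $G(x)=2N\alpha x+o(x)$ as $x\to\infty$ by \eqref{eq:F}. The increments of $U_n$ are integrals of the left-hand side of \eqref{eq:renewal}, so $U_n$ is non-decreasing. Its limit at infinity is its Ces\`aro limit, which by dominated convergence is
\[
\lim_{T\to\infty}\EE\,\frac1T\Big(\int_{T-V_n}^TG-\int_{-V_n}^0G\Big)=2N\alpha\,\EE V_n=2N\alpha\kappa n.
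\]
On the other hand, $\EE|V_n-\kappa n|=o(n)$, so $U_n(A_n-1)=2N\alpha\kappa n+o(n)$. Integrating \eqref{eq:renewal} over $u\ge A_n-1$ proves the claim.

\emph{Step 4. Conclusion.} We apply Theorem~\ref{thm:pairs} to $\theta_n$ with $A=A_n$ and take expectations. By \eqref{eq:conv} and Lemma~\ref{lem:calculus}(a),(b),
\[
H(\lfloor2^{A_n+1}Z_n\rfloor\mid t)\le F(A_n+1)+1=\alpha\kappa n+o(n).
\]
Since $\supp\theta_n=\sum_{j\le n}R_{j-1}S(t_j)$, we have $\EE\log\#(\supp\theta_n)^{+k}\le n\,\EE\log\#S(t_1)^{+k}$. Dividing by $kn$, letting $n\to\infty$ and using Step 3, we obtain
\[
h'-\alpha\kappa\le\frac1k\,\EE\log\#S(t_1)^{+k}\le\EE\min\Big\{\log\#S(t_1),\ \#S(t_1)\frac{\log(k+1)}k\Big\}.
\]
The right-hand side tends to $0$ as $k\to\infty$, by dominated convergence.
\end{proof}

\subsection*{Decomposition of $\nu$}
We return to the system of Theorem~\ref{thm:structure}. Let
\[
\uu=-(\log a_-,\log a_+,\log b_-,\log b_+).
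\]
For $w\in W$, let $e(w)\in\N_0^4$ count how many times each branch is used when $f_w$ is applied to $J$. Then $|e(w)|=|w|$ and $r_w=2^{-\langle e(w),\uu\rangle}$.

Since $\nu\le L\mu$, the measure $\nu$ is non-atomic. So there are $v,v'\in W$ such that $\phi_v$ and $\phi_{v'}$ have distinct fixed points. The maps $\phi_v\circ\phi_{v'}$ and $\phi_{v'}\circ\phi_v$ have the same slope $r=r_vr_{v'}$, and their difference is a constant $D\ne0$.

Fix $\ell\ge4$. Cut a sequence $w_1,w_2,\ldots$ of independent words with law $(p_w)$ into blocks of $\ell$ words. Call a block $(w_1,\ldots,w_\ell)$ \emph{marked} if both $(w_1,w_2)$ and $(w_3,w_4)$ belong to $\{(v,v'),(v',v)\}$. This has probability $q=4p_v^2p_{v'}^2$, which does not depend on $\ell$.

The \emph{type} of a block consists of its \emph{exponent} $e(w_1)+\cdots+e(w_\ell)$ and the information whether it is marked. For a marked block, let $\epsilon,\epsilon'\in\{0,1\}$ indicate whether the first and the second pair equal $(v,v')$. Let $\psi$ be the composition $\phi_{w_1}\circ\cdots\circ\phi_{w_\ell}$ with both pairs replaced by $(v',v)$. For an unmarked block, let $\epsilon=\epsilon'=0$ and let $\psi$ be the composition itself. In both cases
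\begin{equation}\label{eq:split}
\phi_{w_1}\circ\cdots\circ\phi_{w_\ell}=\psi+D(\epsilon+r\epsilon').
\end{equation}
Given a marked type, $\epsilon$ and $\epsilon'$ are independent fair bits, independent of $\psi$.

Denote these data for the $n$-th block by $t_n,\psi_n,\epsilon_n,\epsilon_n'$. The pairs $(t_n,\psi_n)$ form a model with $\kappa=\ell\kappa_W$. Let $\eta''_t$ be its conditional measures and $\alpha_\ell$ their dimension. Let $\eta_t'$ be the conditional law of $\sum_nR_{n-1}D(\epsilon_n+r\epsilon_n')$ given $t$.

\begin{lem}\label{lem:decomposition}
We have $\nu=\EE[\eta_t'*\eta_t'']$ and
\[
\alpha_\ell\ge\min\Big\{1,\frac{\ell h_W-5\log(1+\ell L)-3}{\ell\kappa_W}\Big\}.
\]
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq:split} and conditional independence.

The exponent $e$ of a block determines the slope of $\psi$, and $\EE|e|=\ell L$. The map $\psi$ agrees on $J$ with $f_w$ for some word $w$ of length $|e|$, so $\#S(t_1)\le2^{|e|}$. Thus Proposition~\ref{prop:lower} applies. By \eqref{eq:count} and Jensen's inequality, $H(t_1)\le5\log(1+\ell L)+1$. The map $\phi_{w_1}\circ\cdots\circ\phi_{w_{n\ell}}$ is determined by $t_1,\ldots,t_n$, the point $Z_n$ and $2n$ bits. Hence $h'\ge\ell h_W-H(t_1)-2$, which gives the second assertion.
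\end{proof}

\subsection*{Dimension of $\mu$}
Apply Lemma~\ref{lem:exact} to the model with constant types and with maps distributed as $\phi_{w_1}\circ\cdots\circ\phi_{w_N}$. It shows that $\nu$ is exact dimensional and that $N\kappa_W\dim_H\nu\le H(\phi_{w_1}\circ\cdots\circ\phi_{w_N})$. Letting $N\to\infty$ gives $\dim_H\nu\le\min\{1,h_W/\kappa_W\}$.

Conversely, let $\nu(B)>0$. By Lemma~\ref{lem:decomposition}, for a set of $t$ of positive probability some translate of $B$ has positive measure $\eta''_t$. So $\dim_HB\ge\alpha_\ell$. Letting $\ell\to\infty$ and using Theorem~\ref{thm:structure}(d), we get
\[
\dim_H\nu=\min\{1,h_W/\kappa_W\}=\min\{1,h/|\chi|\}.
\]

By Theorem~\ref{thm:structure}(b),(c), $\mu$ is a countable sum of multiples of affine images of $\nu$. At almost every point with respect to one of the summands, the ratio of its mass of $B(x,\rho)$ to $\mu(B(x,\rho))$ has a positive limit as $\rho\to0$. Hence $\mu$ is exact dimensional with the same dimension as $\nu$. This proves Theorem~\ref{thm:dim}.

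\section{Proof of Theorem~\ref{thm:ac}}\label{sec:ac}

We use a version of the Erd\H os--Kahane argument. As in Solomyak's work \cite{So}, long blocks make the number of possible sequences of contraction ratios negligible. This lets us define the exceptional set without reference to $t$, to $W$ or to the probabilities. We identify a slope vector with $\uu$, so that rays are the sets $\{s\uu:s>0\}$.

\subsection*{Construction of the set $E$}
Let $d\in\N_0^4$, $\eps\in(0,1/2)$ and $N\in\N$. Define $E(d,\eps,N)$ as the set of all $\uu$ with $\langle d,\uu\rangle\ge1$ for which there exist a number $y_0\ge1$, vectors $e_1,\ldots,e_N\in\N_0^4$ with $\langle e_j,\uu\rangle\ge1$, and a set $P\subset\{1,\ldots,N\}$, such that the numbers
\[
y_j=2^{\langle e_j,\uu\rangle}y_{j-1},\qquad y_j'=2^{\langle d,\uu\rangle}y_j
\]
satisfy
\begin{gather}
\log y_0+\sum_{j=1}^N\log(1+|e_j|)+\sum_{j\in P}|e_j|\le\eps\log y_N,\label{eq:EK1}\\
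\max\{\|y_{j-1}\|,\|y_{j-1}'\|\}\le\eps^{|e_j|}\qquad\text{for }j\in\{1,\ldots,N\}\setminus P.\label{eq:EK2}
\end{gather}
These sets are $\sigma$-compact, so the set
\[
E=\bigcup_{d\in\N_0^4}\ \bigcap_{\eps\in\Q\cap(0,1/2)}\ \limsup_{N\to\infty}E(d,\eps,N)
\]
is Borel.

\begin{lem}\label{lem:EK}
For every $\uu$, the set $\{s>0:s\uu\in E\}$ has Hausdorff dimension zero.
\end{lem}

\begin{proof}
Fix $d$ with $\langle d,\uu\rangle>0$ and a compact interval $I\subset(0,\infty)$. Below, $C$ denotes constants that depend only on $\uu,d,I$. It is enough to show that, for small $\eps$, the set of $s\in I$ with $s\uu\in\limsup_NE(d,\eps,N)$ has dimension at most $C\eps$.

For $s\in I$ with $s\uu\in E(d,\eps,N)$, choose data as in the definition. Let $n=\lfloor\log y_N\rfloor$, so that $n\ge N$. Let $K_j,K_j'$ be integers nearest to $y_j,y_j'$. The \emph{code} of $s$ consists of $n$, $N$, $(e_j)$, $P$ and $(K_j,K_j')_{j=0}^N$.

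Suppose that $s$ and $\tilde s$ have the same $N$, $(e_j)$ and $P$, and the same pair $(K_j,K_j')$ for some $j$. Put $z=\max\{|y_j-\tilde y_j|,|y_j'-\tilde y_j'|\}\le1$. With $\vartheta=2^{s\langle d,\uu\rangle}$ we have $(\vartheta-\tilde\vartheta)y_j=y_j'-\tilde y_j'+\tilde\vartheta(\tilde y_j-y_j)$. Therefore
\begin{equation}\label{eq:precision}
|s-\tilde s|\le Cz/y_j.
\end{equation}
If $j<N$, the functions $2^{s\langle e_{j+1},\uu\rangle}$ and $2^{s\langle e_{j+1}+d,\uu\rangle}$ and their derivatives in $s$ are bounded on $I$ by $C^{|e_{j+1}|}$. So \eqref{eq:precision} gives
\[
\max\{|y_{j+1}-\tilde y_{j+1}|,|y_{j+1}'-\tilde y_{j+1}'|\}\le C^{|e_{j+1}|}z.
\]
If $j+1\notin P$, then $z\le2\eps^{|e_{j+1}|}$ by \eqref{eq:EK2}, and the right-hand side is at most $1$ for small $\eps$. Thus, given $N$, $(e_j)$, $P$ and $(K_j,K_j')$, the next pair has at most $25$ possible values if $j+1\notin P$, and at most $C^{|e_{j+1}|}$ values if $j+1\in P$.

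Now fix $n$. By \eqref{eq:EK1}, we have $N\le\eps(n+1)$ and $\sum_{j\in P}|e_j|\le\eps(n+1)$, and there are at most $C2^{2\eps(n+1)}$ pairs $(K_0,K_0')$. For each $N$ there are $2^N$ sets $P$ and, by \eqref{eq:count} and \eqref{eq:EK1}, at most $2^{5\eps(n+1)}$ sequences $(e_j)$. So the number of codes with this $n$ is at most $Cn2^{C\eps n}$. By \eqref{eq:precision} with $j=N$, the parameters sharing such a code form a set of diameter at most $C2^{-n}$. Every parameter in the upper limit has codes with arbitrarily large $n$, and the dimension bound follows.
\end{proof}

\subsection*{Absolute continuity of $\mu$}
Suppose that $\uu\notin E$ and $h>|\chi|$, so that $h_W>\kappa_W$. We use the decomposition of Section~\ref{sec:dim}. Let $d=e(v)+e(v')$, so that $2^{\langle d,\uu\rangle}=1/r\ge4$. Since $\uu\notin E$, there is $\eps\in(0,1/2)$ such that $\uu\notin E(d,\eps,N)$ for all large $N$. By Lemma~\ref{lem:decomposition}, we can choose $\ell$ so large that $\alpha_\ell=1$ and
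\begin{equation}\label{eq:ell}
\log(1+\ell L/q)<\frac\eps2\,\ell\kappa_W/q.
\end{equation}

\begin{lem}\label{lem:decay}
For almost every $t$ there is $c>0$ such that $|\hat\eta_t'(\xi)|=O(|\xi|^{-c})$.
\end{lem}

\begin{proof}
Let $n_1<n_2<\cdots$ be the indices of the marked blocks, and put $Q_j=R_{n_j-1}$. Then
\begin{equation}\label{eq:product}
|\hat\eta_t'(\xi)|=\prod_{j\ge1}|\cos(\pi\xi DrQ_j)\cos(\pi\xi DQ_j)|.
\end{equation}
Let $\bar e_j$ be the sum of the exponents of the blocks with indices in $[n_j,n_{j+1})$. Then $Q_j/Q_{j+1}=2^{\langle\bar e_j,\uu\rangle}\ge2$. The vectors $\bar e_j$ are independent and identically distributed, with $\EE|\bar e_j|=\ell L/q$ and $\EE\langle\bar e_j,\uu\rangle=\ell\kappa_W/q$. Choose $B\ge1$ with $\EE\big[|\bar e_1|\mathbf 1_{\{|\bar e_1|>B\}}\big]<\eps/4$. Fix $t$ for which the strong law of large numbers holds for $\bar e_j$ and for $|\bar e_j|\mathbf 1_{\{|\bar e_j|>B\}}$.

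For large $|\xi|$, let $N$ be the largest integer with $|\xi D|rQ_{N+1}\ge1$. Put
\[
y_j=|\xi D|rQ_{N+1-j}\quad(0\le j\le N),\qquad e_j=\bar e_{N+1-j}\quad(1\le j\le N).
\]
Then $y_0\ge1$ and $y_j=2^{\langle e_j,\uu\rangle}y_{j-1}$, and $y_j'=y_j/r=|\xi D|Q_{N+1-j}$. As $|\xi|\to\infty$, we have
\[
\log y_0\le\langle\bar e_{N+1},\uu\rangle=o(N),\qquad\log y_N=(\ell\kappa_W/q+o(1))N.
\]
In particular, $N$ is comparable to $\log|\xi|$. By concavity of the logarithm,
\[
\sum_{j=1}^N\log(1+|e_j|)\le N\log(1+\ell L/q)+o(N).
\]
By \eqref{eq:ell}, for large $|\xi|$ the first two terms in \eqref{eq:EK1} add up to at most $\frac\eps2\log y_N$.

Let $P$ be the set of $j$ for which the inequality in \eqref{eq:EK2} fails. Since $\uu\notin E(d,\eps,N)$, condition \eqref{eq:EK1} must fail, so
\[
\sum_{j\in P}|e_j|>\frac\eps2\log y_N\ge\frac{\eps N}2.
\]
The terms with $|e_j|>B$ contribute at most $\eps N/4$ to this sum for large $N$. Hence at least $\eps N/(4B)$ indices $j$ satisfy $\max\{\|y_{j-1}\|,\|y_{j-1}'\|\}>\eps^B$. Each of them gives a different factor in \eqref{eq:product} that is at most $\cos(\pi\eps^B)<1$. Thus $|\hat\eta_t'(\xi)|\le\cos(\pi\eps^B)^{\eps N/(4B)}$, which proves the lemma.
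\end{proof}

By Lemmas~\ref{lem:convolution} and~\ref{lem:decay}, $\eta_t'*\eta_t''$ is absolutely continuous for almost every $t$. So $\nu$ is absolutely continuous by Lemma~\ref{lem:decomposition}, and $\mu$ is absolutely continuous by Theorem~\ref{thm:structure}(c). Together with Lemma~\ref{lem:EK}, this proves Theorem~\ref{thm:ac}.

\section{Proofs of Theorem~\ref{thm:generic} and Corollary~\ref{cor:main}}\label{sec:generic}

\subsection*{Preliminaries}
We use the notation of Section~\ref{sec:structure}. The function $p_-\log f_-'+p_+\log f_+'$ equals $\Lambda(0)>0$ to the left of both break points and $\Lambda(1)>0$ to the right of both. If $x_-\le x_+$, it is also positive between them, which contradicts $\chi<0$. So $x_+<x_-$. Put $M=(x_+,x_-)$ and $\chi_a=-p_-\log a_--p_+\log a_+$. Then
\[
|\chi|=\mu(M)\chi_a-\mu((0,x_+))\Lambda(0)-\mu((x_-,1))\Lambda(1).
\]
Since $\mu\ge p_-^n(f_-^n)_*\mu$ for all $n$, we have $\mu((0,x_+))>0$. Therefore
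\begin{equation}\label{eq:chi}
0<|\chi|<\mu(M)\chi_a.
\end{equation}

Let $\tau_j\in\{0,1\}$ be the fixed point of the branch $\Gamma_{j-1,j}$. If $X_{j-1}\in M$, then $\tau_j=0$ for $\omega_j=-$ and $\tau_j=1$ for $\omega_j=+$. If $X_{j-1}\notin M$, then $\tau_j$ is determined by $X_{j-1}$.

\begin{lem}\label{lem:free}
For a generic system, $\Gamma_{0,n}$ determines $\tau_1,\ldots,\tau_n$.
\end{lem}

\begin{proof}
If $z_j$ is the slope of $\Gamma_{j-1,j}$, then
\[
\Gamma_{0,n}(0)=\sum_{j=1}^n\tau_j(1-z_j)z_{j+1}\cdots z_n.
\]
This is an integer polynomial in the distinct slopes of the system. By algebraic independence, its value determines the polynomial. Substituting a single variable $z$ for all the slopes gives $(1-z)\sum_j\tau_jz^{n-j}$, which determines $\tau_1,\ldots,\tau_n$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:generic}(b)}
By \eqref{eq:germ} and Lemma~\ref{lem:free},
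\[
H(X_n\mid X_0)\ge H(\tau_1,\ldots,\tau_n\mid X_0)\ge\sum_{j=1}^nH(\tau_j\mid X_0,\omega_1,\ldots,\omega_{j-1})=n\mu(M)H(p).
\]
Hence $h\ge\mu(M)H(p)$, and \eqref{eq:chi} gives $h/|\chi|>H(p)/\chi_a$. Condition \eqref{eq:region} says that $\chi_a\le H(p)$. The statement about dimension follows from Theorem~\ref{thm:dim}.

\subsection*{Proof of Theorem~\ref{thm:generic}(a)}
Since $\mu$ is of pure type, it is enough to assume that it has a density $\varrho$ and to prove $h>|\chi|$. By Bayes' formula, the conditional probability of the observed letter $\omega_1$ given $X_1$ is
\[
\frac{p_{\omega_1}\varrho(X_0)}{f_{\omega_1}'(X_0)\varrho(X_1)}.
\]
Its logarithm is integrable. So the coboundary $\log\varrho(X_1)-\log\varrho(X_0)$ is integrable, and hence has mean zero. This gives $H(\omega_1\mid X_1)=H(p)-|\chi|$.

Let $w=\omega_1\ldots\omega_n$. The letters after time $j$ are independent of $(\omega_j,X_j)$, so the chain rule gives $H(w\mid X_n)=nH(\omega_1\mid X_1)$. Thus
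\begin{align*}
nH(p)&=H(w\mid X_0)=H(X_n\mid X_0)+H(w\mid X_0,X_n),\\
nH(p)-n|\chi|&=H(w\mid X_n)=H(X_0\mid X_n)+H(w\mid X_0,X_n).
\end{align*}
Subtracting and using \eqref{eq:germ} and Lemma~\ref{lem:free}, we get
\[
H(X_n\mid X_0)-n|\chi|=H(X_0\mid X_n)\ge H(\tau_1,\ldots,\tau_n\mid X_n).
\]
For $n=Nk$, split $\tau_1,\ldots,\tau_n$ into $N$ blocks of length $k$, and condition each block also on all later letters. This shows that the right-hand side is at least $NH(\tau_1,\ldots,\tau_k\mid X_k)$. Therefore
\[
h\ge|\chi|+\frac1kH(\tau_1,\ldots,\tau_k\mid X_k)\qquad\text{for every }k.
\]

Suppose that the last term vanishes for every $k$. Then $(\tau_j)_{j\le0}$ is almost surely a function of $X_0$. So the laws of $X_0$ restricted to the disjoint events
\[
B_n=\{\tau_{-n}=1,\ \tau_{-n+1}=\cdots=\tau_0=0\},\qquad n\ge1,
\]
are mutually singular.

Both values of $\tau_0$ have positive probability, so by ergodicity $\PP(\tau_0=1,\tau_1=0)>0$. The equality $\tau_1=0$ forces $X_0<x_-$. Hence the law of $X_0$ restricted to $\{\tau_0=1,X_0<x_-\}$ is a non-zero absolutely continuous measure. Let $Y\subset(0,x_-)$ be the set where its density is positive.

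Let $i,j\ge1$ and $c=a_-^ib_+^j<x_+$. On $(0,x_-)$, the map $f_+^j\circ f_-^i$ uses only branches fixing $0$ and equals $x\mapsto cx$. So the law of $X_0$ restricted to $B_{i+j}$ has positive density almost everywhere on $cY$. It follows that $\Leb(cY\cap c'Y)=0$ whenever $c'=a_-^{i'}b_+^{j'}<x_+$ and $i'+j'\ne i+j$.

By genericity, $\log a_-/\log b_+$ is irrational, so the numbers $a_-^{i'}b_+^{j'}$ are dense in $(0,\infty)$. Only finitely many of them have $i'+j'=i+j$. We can therefore take $c'$ arbitrarily close to $c$. But $\Leb(cY\cap c'Y)\to\Leb(cY)>0$ as $c'\to c$. This contradiction shows that $h>|\chi|$.

\subsection*{Proof of Corollary~\ref{cor:main}}
Both the four-parameter family and the symmetric family are unions of rays. By Fubini's theorem in polar coordinates for $\uu$, the Borel set $E$ has Lebesgue measure zero in each of them. The non-generic systems also form a null set in each family. So (a) follows from Theorems~\ref{thm:ac} and~\ref{thm:generic}. Conditions \eqref{eq:positive} and \eqref{eq:region} hold whenever $a_\pm$ are close to $1$ and $b_\pm$ are large, so they define a set with non-empty interior.

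In (b), the systems form one ray. Condition \eqref{eq:positive} means $\gamma>1$, and \eqref{eq:region} means $a\ge1/2$. If $\gamma$ is irrational and $\Pi$ is a non-zero integer polynomial in two variables, then $\Pi(a,a^{-\gamma})$ is a non-trivial linear combination of distinct powers of $a$, so it has at most countably many zeros. Thus the system is generic for all but countably many $a$, and Theorems~\ref{thm:ac} and~\ref{thm:generic}(b) give the assertion.

\begin{thebibliography}{GSSY}

\bibitem[AM]{AM} L.~Alsed\`a and M.~Misiurewicz, \emph{Random interval homeomorphisms}, Publ. Mat. \textbf{58} (2014), suppl., 15--36.

\bibitem[BS1]{BS1} K.~Bara\'nski and A.~\'Spiewak, \emph{Singular stationary measures for random piecewise affine interval homeomorphisms}, arXiv:1905.11048.

\bibitem[BS2]{BS2} K.~Bara\'nski and A.~\'Spiewak, \emph{On the dimension of stationary measures for random piecewise affine interval homeomorphisms}, Ergodic Theory Dynam. Systems \textbf{44} (2024), 1473--1488.

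\bibitem[BR]{BR} J.~Brad\'ik and S.~Roth, \emph{Typical behaviour of random interval homeomorphisms}, arXiv:2102.02023.

\bibitem[CS]{CS} W.~Czernous and T.~Szarek, \emph{Generic invariant measures for iterated systems of interval homeomorphisms}, arXiv:1906.00096.

\bibitem[FH]{FH} D.-J.~Feng and H.~Hu, \emph{Dimension theory of iterated function systems}, Comm. Pure Appl. Math. \textbf{62} (2009), 1435--1500.

\bibitem[GSSY]{GSSY} D.~Galicer, S.~Saglietti, P.~Shmerkin and A.~Yavicoli, \emph{$L^q$ dimensions and projections of random measures}, Nonlinearity \textbf{29} (2016), 2609--2640.

\bibitem[GH]{GH} M.~Gharaei and A.~J.~Homburg, \emph{Random interval diffeomorphisms}, Discrete Contin. Dyn. Syst. Ser. S \textbf{10} (2017), 241--272.

\bibitem[HJX]{HJX} W.~He, Y.~Jiao and D.~Xu, \emph{Dimension theory of group actions by circle diffeomorphisms I: Stationary measures}, arXiv:2610.13254.

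\bibitem[Ho]{Ho} M.~Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. \textbf{180} (2014), 773--822.

\bibitem[Ka]{Ka} V.~A.~Kaimanovich, \emph{Thompson's group $F$ is not Liouville}, in: Groups, graphs and random walks, London Math. Soc. Lecture Note Ser. 436, Cambridge Univ. Press, 2017.

\bibitem[KK]{KK} S.~Kittle and C.~Kogler, \emph{The exact overlaps conjecture for self-similar measures on the real line}, arXiv:2610.10511.

\bibitem[Ma]{Ma} P.~T.~Maker, \emph{The ergodic theorem for a sequence of functions}, Duke Math. J. \textbf{6} (1940), 27--30.

\bibitem[OA]{OA} OpenAI, \emph{The entropy-rate dimension formula for self-similar measures on the line}, preprint, 24 September 2026, paper 148 at \texttt{github.com/openai/math}.

\bibitem[PS]{PS} R.~D.~Prokaj and K.~Simon, \emph{Piecewise linear iterated function systems on the line of overlapping construction}, arXiv:2103.10772.

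\bibitem[SSS]{SSS} S.~Saglietti, P.~Shmerkin and B.~Solomyak, \emph{Absolute continuity of non-homogeneous self-similar measures}, Adv. Math. \textbf{335} (2018), 60--110.

\bibitem[Sh]{Sh} P.~Shmerkin, \emph{On the exceptional set for absolute continuity of Bernoulli convolutions}, Geom. Funct. Anal. \textbf{24} (2014), 946--958.

\bibitem[So]{So} B.~Solomyak, \emph{Fourier decay for self-similar measures}, Proc. Amer. Math. Soc. \textbf{149} (2021), 3277--3291.

\bibitem[SZ]{SZ} A.-S.~Sznitman and M.~Zerner, \emph{A law of large numbers for random walks in random environment}, Ann. Probab. \textbf{27} (1999), 1851--1869.

\bibitem[Va]{Va} P.~P.~Varj\'u, \emph{Absolute continuity of Bernoulli convolutions for algebraic parameters}, J. Amer. Math. Soc. \textbf{32} (2019), 351--397.

\bibitem[Yo]{Yo} L.-S.~Young, \emph{Dimension, entropy and Lyapunov exponents}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 109--124.

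\end{thebibliography}

\end{document}
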